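\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H^{d-1}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\step}[1]{\smallskip\emph{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\allowdisplaybreaks

\title[Uniqueness for volume-preserving mean curvature flow]
{Uniqueness for volume-preserving mean curvature flow:
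rough initial data and topological changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the regularity threshold for weak-strong uniqueness of volume-preserving
mean curvature flow in the class of De~Giorgi varifold solutions, which contains
the distributional solutions. Uniqueness holds if the initial normal has modulus of
continuity $o(|\log r|^{-1/2})$, and it can fail for $O(|\log r|^{-1/2})$.
The underlying stability estimate assumes nothing about the Lagrange multiplier of
the weak solution. For viscosity solutions and flat flows there is no such
threshold. They agree with the classical solution for every Lipschitz initial set,
and they stay unique across a class of topological changes.
\end{abstract}
\maketitle

\section{Introduction}

Bounded sets $\Omega(t)\subset\R^d$, $d\ge2$, move by volume-preserving mean
curvature flow if the outer normal velocity and the mean curvature of
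$\Sigma(t)=\p\Omega(t)$ are related by
\begin{equation}\label{eq:flow}
V=-H+\lambda,\qquad \lambda(t)=\frac1{P(\Omega(t))}\int_{\Sigma(t)}H\dd\HH .
\end{equation}
The volume is then constant, and the perimeter $P$ decreases at the rate
$\int V^2$. Because of the nonlocal term $\lambda$ there is no comparison
principle, and uniqueness of weak solutions needs a different argument.

Classical solutions exist for a short time from $C^{1,\alpha}$ data, by Escher and
Simonett~\cite{ES}. Laux~\cite{La} adapted the relative entropy method of Fischer,
Hensel, Laux and Simon~\cite{FHLS} to \eqref{eq:flow}. He showed that a solution
of class $C^{3,\alpha}$ with velocity of class $C^{2,\alpha}$, up to the initial
time, is unique and stable among distributional solutions with $\lambda\in L^2$.
His stability constant depends on this norm of the weak solution.
Poiatti~\cite{Po} extended the principle, again for regular flows and
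$\lambda\in L^2$, to varifold solutions of the type introduced by Hensel and
Laux~\cite{HL}. Julin and Niinikoski~\cite{JN} proved that the flat flows of
Mugnai, Seis and Spadaro~\cite{MSS} agree with the classical solution for
$C^{1,1}$ data, up to the first singularity. For convex sets see~\cite{BCCN}.
Kim and Kwon~\cite{KK} constructed viscosity solutions from certain star-shaped
Lipschitz sets and left their uniqueness open.

Lipschitz regularity is invariant under the scaling of \eqref{eq:flow}, so one
would like weak-strong uniqueness for every Lipschitz initial set. We show that
the answer depends on the notion of weak solution.
\begin{itemize}
\item For varifold solutions it is false, even for $C^1$ data. It is true if the
initial normal has modulus of continuity $o(|\log r|^{-1/2})$, in particular for
all $C^{1,\alpha}$ data, and $o$ cannot be replaced by $O$
(Theorem~\ref{thm:sharp}). The stability estimate behind this has a constant
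independent of the weak solution (Theorem~\ref{thm:stab}).
\item For viscosity solutions and flat flows it is true. Moreover, uniqueness
persists after singularities near which the strong solution moves monotonically,
in a quantitative sense (Theorem~\ref{thm:visc} and Corollary~\ref{cor:flat}).
\end{itemize}

The stability estimate follows the scheme of \cite{FHLS,HL,La}, with two changes.
We do not solve an elliptic problem for the extended velocity. Instead we correct
it by a dilation, chosen so that the weak multiplier drops out. We also add a term
that pushes towards the strong solution, which makes the Gronwall rate as small as
the square of the curvature. The counterexample shows that growth at this rate
occurs: mass that bounds no volume can draw energy from the flow.
Theorem~\ref{thm:visc} rests on a volume count. If the time integrals of two
multipliers differ by $\rho$, then a layer between two barriers of initial
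thickness $2\rho$ must have reached mean thickness $3\rho$. Near singularities our
barriers are time translates of the flow, in the spirit of Hershkovits and
White~\cite{HW}. For multiphase flow without constraint, stability past shrinking
circles was obtained by other means in~\cite{FHMM}.

Two questions remain. Our counterexample has a non-rectifiable part, so it does not
decide whether distributional solutions are unique below the threshold. And the
structure of the singularities in Theorem~\ref{thm:visc} is a hypothesis on the
strong solution; we do not classify the singularities of \eqref{eq:flow}.

Section~\ref{sec:main} contains the definitions and statements. Classical
solutions are constructed in Section~\ref{sec:ex}. Sections~\ref{sec:ws}
and~\ref{sec:ce} treat varifold solutions, and Section~\ref{sec:visc}, which is
independent of these two, treats viscosity solutions. We write $\nu$ for the outer
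normal and $A$ for the second fundamental form. Signed distance functions are
negative inside. For $p\in\mathbb S^{d-1}$ we put
$\dv_pX=(I_d-p\otimes p):\nabla X$. Constants in $\lesssim$ and $O(\cdot)$ may
depend on the strong solution but never on the weak one.

\section{Main results}\label{sec:main}

Throughout, $\Omega_0\subset\R^d$ is a nonempty bounded open set which is locally
the subgraph of a Lipschitz function, $s_0$ is its signed distance function, and
$m=|\Omega_0|$.

\begin{definition}
A \emph{classical solution} is a family of bounded open sets $\Omega^*(t)$,
$t\in[0,T]$, with $\Omega^*(0)=\Omega_0$, whose boundaries $\Sigma^*(t)$ form a
smooth embedded solution of \eqref{eq:flow} for $t>0$. As $t\downarrow0$, we
require that $P(\Omega^*(t))\to P(\Omega_0)$ and that the signed distance function
$s(\cdot,t)$ converges uniformly to $s_0$.
\end{definition}

Quantities belonging to this solution carry a star. Thus $\chi^*$ is the indicator
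function of $\Omega^*$, and $r^*(t)$ is the largest radius for which $\Omega^*(t)$
satisfies the interior and exterior ball condition. If $\p\Omega_0$ is of class
$C^1$ with normal $\nu_0$, let
\[
\beta(r):=\sup\{|\nu_0(x)-\nu_0(y)|:x,y\in\p\Omega_0,\ |x-y|\le r\}.
\]

\begin{theorem}\label{thm:ex}
For some $T>0$ there is a classical solution starting from $\Omega_0$, and
$\lambda^*\in L^2(0,T)$. If $\p\Omega_0$ is of class $C^1$, then for small $t$
\begin{equation}\label{eq:C1}
\frac{\sqrt t}{r^*(t)}+P(\Omega_0)-P(\Omega^*(t))\le C\beta(C\sqrt t).
\end{equation}
\end{theorem}

The classical solution is unique by Theorem~\ref{thm:visc} below. The next
definition is that of \cite{Po}, on a finite time interval and without the
condition $\lambda\in L^2$.

\begin{definition}\label{def:var}
Let $\chi\colon\R^d\times(0,T)\to\{0,1\}$ be measurable, and let $(\mu_t)$ be a
measurable family of finite measures on $\R^d\times\mathbb S^{d-1}$. The pair
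$(\chi,\mu)$ is a \emph{varifold solution} with initial datum
$\chi_0\in L^1(\R^d;\{0,1\})$ and initial energy $E_0<\infty$ if there are
measurable $V(x,t)\in\R$, $W(x,t)\in\R^d$ and numbers $\lambda(t)$ with the
following properties. For a.e.\ $t$ and all compactly supported $C^1$ test fields
$X$ and test functions $\varphi$,
\begin{gather}
\int p\cdot X\dd\mu_t=\int\chi(\cdot,t)\,\nabla\cdot X\dd x,\qquad
\int\chi(\cdot,t)\dd x=\int\chi_0\dd x,\label{eq:comp}\\
\int(\chi\varphi)(\cdot,t)\dd x-\int\chi_0\varphi(\cdot,0)\dd x
=\int_0^t\Big(\int\chi\p_t\varphi\dd x+\int V\varphi\dd\mu_{t'}\Big)\dd t',
\label{eq:transp}\\
\int\dv_pX\dd\mu_t=\int(\lambda(t)p-W)\cdot X\dd\mu_t,\label{eq:curv}\\
\int1\dd\mu_t\le S(t):=E_0-\frac12\int_0^t\!\!\int(V^2+|W|^2)\dd\mu_{t'}\dd t'.
\label{eq:EDI}
\end{gather}
It \emph{starts from $\Omega_0$} if $\chi_0=\chi_{\Omega_0}$ and $E_0=P(\Omega_0)$.
\end{definition}

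The distributional solutions of \cite{La} are the case
$\mu_t=|\nabla\chi|\otimes\delta_\nu$, $W=V\nu$. By \eqref{eq:transp} and
\eqref{eq:EDI} we may choose the representative of $\chi$ with
$\chi(\cdot,0)=\chi_0$ and
\begin{equation}\label{eq:holder}
\|\chi(\cdot,t)-\chi(\cdot,t')\|_{L^1}\le\sqrt2\,E_0|t-t'|^{1/2}.
\end{equation}

Let either $\sigma(t)=t$ or $\sigma(t)=1+t$. We call $\kappa\in C^1((0,T])$ a
\emph{curvature bound} for $\Sigma^*$ if $\kappa\ge1$, $\sigma\kappa^2$ is bounded,
and
\begin{equation}\label{eq:kappa}
r^*\ge\frac2\kappa,\qquad \sqrt\sigma|\nabla A^*|+\sigma|\nabla^2H^*|\le\kappa,
\qquad -1\le\frac{\sigma\kappa'}\kappa\le-\frac14 .
\end{equation}
Fix a smooth even function $\zeta$ with $\zeta(0)=1$ and $0\le\zeta(z)\le(1-z^2)_+$.
For constants $M\ge1\ge\eps>0$ put
\[
\xi:=\zeta(\kappa s)\nabla s,\qquad
\vartheta:=\sign(s)\min\{\eps|s|/\sigma,\,M\kappa\}.
\]
The relative entropy, the volume error and their sum are
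\[
\E(t):=S(t)-\int\chi\,\nabla\cdot\xi\dd x,\qquad
\F(t):=\int(\chi-\chi^*)\vartheta\dd x,\qquad \G:=\E+\F .
\]
Note that $\F=\int|\chi-\chi^*||\vartheta|\dd x$, and that
$\E\ge\int(1-p\cdot\xi)\dd\mu_t\ge0$ for a.e.\ $t$.

\begin{theorem}\label{thm:stab}
Let $\Sigma^*$ be a classical solution with curvature bound $\kappa$. There are
$M,\eps,C$, depending only on $\Sigma^*$ and $\kappa$, such that every varifold
solution satisfies
\begin{equation}\label{eq:stab}
\G(t)\le\G(t_0)\exp\Big(C\int_{t_0}^t\kappa^2\dd t'\Big)
\qquad\text{for }0<t_0<t<T.
\end{equation}
\end{theorem}

For the regular solutions of \cite{La} one can take $\sigma=1+t$ and
$\kappa=C(1+t)^{-1/4}$, and let $t_0\downarrow0$. This gives the stability
estimate of \cite{La} for these solutions, with a constant that no longer
involves $\lambda$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(a)]
\item Let $\p\Omega_0$ be of class $C^1$ with $\beta(r)=o(|\log r|^{-1/2})$ as
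$r\downarrow0$. As long as the classical solution exists, every varifold solution
starting from $\Omega_0$ satisfies $\chi=\chi^*$, and
$\mu_t=|\nabla\chi^*|\otimes\delta_{\nu^*}$ for a.e.\ $t$.
\item For every $d\ge2$ there is a set $\Omega_0$ whose boundary is of class $C^1$
and smooth except at one point, with $\beta(r)=O(|\log r|^{-1/2})$, such that the
following holds. For every small $t_1>0$, some varifold solution starting from
$\Omega_0$, with $\lambda\in L^2$, has $\chi(\cdot,t)\ne\chi^*(\cdot,t)$ for all
$t\in(t_1,T)$.
\end{enumerate}
\end{theorem}

We turn to viscosity solutions. Let $\Gamma\in C^1([t_0,t_1])$. A closed set $K$
in space-time is a \emph{$\Gamma$-subsolution}, and an open set $U$ is a
\emph{$\Gamma$-supersolution}, if its indicator function is a viscosity
subsolution, respectively supersolution, of
\[
\p_tu=|\nabla u|\Big(\nabla\cdot\frac{\nabla u}{|\nabla u|}+\Gamma'(t)\Big)
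\qquad\text{in }\R^d\times(t_0,t_1).
\]
The comparison principle \cite{CGG,Gi} states that if $K$ is bounded and
$K(t_0)\subset U(t_0)$, then $K(t)\subset U(t)$ for $t\in[t_0,t_1)$.

\begin{definition}\label{def:visc}
A \emph{viscosity solution} starting from $\Omega_0$ consists of bounded sets
$\Omega_-\subset\Omega_+\subset\R^d\times[0,T)$, relatively open and closed
respectively, and a continuous function $\Lambda$ with $\Lambda(0)=0$, such that:
\begin{enumerate}[(i)]
\item $\Omega_-(0)=\Omega_0$, $\Omega_+(0)=\overline{\Omega_0}$, and
$|\Omega_-(t)|\le m\le|\Omega_+(t)|$ for all $t$.
\item Let $D_+(x,t)=\dist(x,\Omega_+(t))$ and
$D_-(x,t)=\dist(x,\R^d\setminus\Omega_-(t))$, and let $\Gamma\in C^1([t_0,t_1])$.
If $\Gamma>\Lambda$, then $\{D_+\le\Gamma-\Lambda\}$ is a $\Gamma$-subsolution.
If $\Gamma<\Lambda$, then $\{D_->\Lambda-\Gamma\}$ is a $\Gamma$-supersolution.
\end{enumerate}
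\end{definition}

Here $\Lambda$ stands for $\int_0^t\lambda$. This is the notion of Kim and
Kwon~\cite{KK}, except that we allow fattening and a merely continuous $\Lambda$.
Classical solutions are viscosity solutions \cite[Section~2]{KK}.

Given a viscosity solution $(\Omega^*_\pm,\Lambda^*)$, put
$\Sigma^*=\Omega^*_+\setminus\Omega^*_-$ and $s=D^*_+-D^*_-$. A point of $\Sigma^*$
is \emph{regular} if the flow is classical near it. By this we mean that there
$s+\Lambda^*$ is $C^2$ in space and $C^1$ in time, $|\nabla s|=1$, and
$\p_t(s+\Lambda^*)=\Delta s+O(|s|)$.

\begin{definition}\label{def:tame}
The solution is \emph{tame} at $t_0>0$ if $P(\Omega_-^*(t_0))<\infty$ and the
following holds. For every $\eta>0$ there are an open interval $I\ni t_0$, a
bounded open set $N\subset\R^d$, possibly empty, and numbers $\ell,L>0$ with
$\ell L\le\eta$, such that:
\begin{enumerate}[(i)]
\item All non-regular points of $\Sigma^*$ with $t\in I$ lie over a compact subset
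of $N$.
\item In $N\times I$ we have $\Omega_-^*=\{\iota(t-\theta)>0\}$ and
$\Omega_+^*=\{\iota(t-\theta)\ge0\}$. Here $\iota\colon N\to\{\pm1\}$ is locally
constant, and the arrival time $\theta\colon N\to\R$ is locally Lipschitz with
$|\nabla\theta|\le\ell$.
\item On $I$, $\Lambda^*$ is Lipschitz, its derivative has oscillation at most $L$,
and $|N\cap(\Omega_-^*(t)\triangle\Omega_-^*(t'))|\le L|t-t'|$.
\end{enumerate}
\end{definition}

Classical solutions are tame, with $N=\emptyset$. The case $\ell\to0$ with $L$
bounded is designed for singularities of mean convex or mean concave type, such as
vanishing components and neck-pinches, where the speed blows up. An explicit
example is a finite union of distant balls of distinct radii, all but one of which
disappear. The case $L\to0$ with $\ell$ bounded is designed for fronts that merge
at positive speed.

\begin{theorem}\label{thm:visc}
Let $(\Omega^*_\pm,\Lambda^*)$ be a viscosity solution starting from the Lipschitz
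set $\Omega_0$ which is tame at every $t_0\in(0,T)$. Then it is the only viscosity
solution on $[0,T)$ starting from $\Omega_0$. In particular, every viscosity
solution agrees with the classical solution as long as the latter exists.
\end{theorem}

\begin{corollary}\label{cor:flat}
Under the same assumptions, every flat flow in the sense of \cite{MSS} starting
from $\Omega_0$ equals $\Omega^*_-(t)$, up to a null set, for all $t<T$.
\end{corollary}

\section{Construction of classical solutions from Lipschitz data}\label{sec:ex}

Where $\Omega_0$ is a Lipschitz subgraph in direction $\mathbf e$, the function
$\mathbf e\cdot\nabla s_0$ is bounded below by a positive constant. A partition of
unity therefore gives $X\in C_c^\infty(\R^d;\R^d)$ and $c_0>0$ with $|X|\le1$ and
$X\cdot\nabla s_0\ge5c_0$ a.e.\ near $\p\Omega_0$. For small $\rho>0$ let $s_\rho$
be the mollification of $s_0$ at scale $\rho^2$. In a fixed neighborhood of
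$\p\Omega_0$,
\[
|s_\rho-s_0|\le\rho^2,\qquad 4c_0\le X\cdot\nabla s_\rho\le|\nabla s_\rho|\le1 .
\]
Put $\rho'=\rho+5\rho^2$ and $U^z_\rho=\{s_\rho<z\}$ for $|z|\le\rho'$. The flow of
$X$ identifies a fixed neighborhood $\mathcal N$ of $\p\Omega_0$ with the product
of a closed manifold and an interval. In these coordinates the surfaces
$\p U_\rho^z$ are smooth graphs with uniformly bounded slope. The Minkowski content
of $\p\Omega_0$ is $P(\Omega_0)$ \cite[3.2.39]{Fe}, so the coarea formula gives
\begin{equation}\label{eq:mink}
\int_{-\rho'}^{\rho'}P(U_\rho^z)\dd z\le|\{|s_\rho|<\rho'\}|
\le2\rho\,(P(\Omega_0)+o(1)).
\end{equation}
The next lemma adapts the estimates of Ecker and Huisken~\cite{EH} to a
square-integrable forcing. We write $\LL=\p_t-\Delta$ for the heat operator on the
moving surface.

\begin{lemma}\label{lem:EH}
Let $U^z_\rho$ evolve by $V=-H+g(t)$, where $g$ is either a given smooth function
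with $\int_0^1g^2\le G$ or the multiplier in \eqref{eq:flow}. There are $T_0,C>0$,
depending only on $\Omega_0$ and $G$, such that the flow exists on $[0,T_0]$,
remains a graph in $\mathcal N$, and satisfies
\[
w:=\nu\cdot X\ge2c_0,\qquad t|A|^2\le C,\qquad \int_0^{T_0}g^2\le C,\qquad
\int_0^t\max|V|\le C\sqrt t .
\]
It satisfies the two-sided ball condition with radius $C^{-1}(1+\max|A|)^{-1}$.
\end{lemma}

\begin{proof}
We argue on the maximal interval on which the immersed flow is smooth, lies in
$\mathcal N$ and has $w\ge2c_0$. In the volume-preserving case, the identity
$(d-1)P(U)=d|U|g-\int V\,\nu\cdot x$ and the bound $\iint V^2\le P(U^z_\rho)\le C$
show that $\int g^2\le C$.

The standard evolution equations \cite{Hu} give $\LL\nu=|A|^2\nu$ and
$\LL|A|\le|A|^3+|g||A|^2$ where $A\ne0$. Also
$\LL X=g(\nu\cdot\nabla)X-\tr_\Sigma\nabla^2X$. Hence
\begin{equation}\label{eq:w}
\LL w=|A|^2w+O(1+|g|+|A|)\ge-C(1+|g|),
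\end{equation}
so that $w\ge4c_0-C\sqrt t$. At a spatial maximum of $f=|A|/(w-c_0)$ we obtain
\[
\p_tf\le f\big(-c_0|A|^2+|g||A|+C(1+|g|+|A|)\big)\le-cf^3+C(1+g^2)f .
\]
Integrating the resulting linear inequality for $(\max f)^{-2}$ yields
$t|A|^2\le C$, and with it the bound on $V$. Thus the interval has length at least
some $T_0$. The projection along the flow lines of $X$ is a local diffeomorphism at
all times and a diffeomorphism initially, so the surface stays a graph. Its slope
is bounded and its second derivatives are $O(1+\max|A|)$. This gives the ball
condition.
\end{proof}

We also use the usual Bernstein estimates. If a smooth solution of \eqref{eq:flow}
has $|A|\le k$ on $[t/2,t]$ and $tk^2\le C'$, then at time $t$
\begin{equation}\label{eq:bern}
|\nabla^iA|\le C(i,d,C')\,k\,t^{-i/2}.
\end{equation}
Since $|\lambda|\le dk$, they follow from the evolution equations in \cite{Hu}
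exactly as in \cite{EH}.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
\step{Step 1: Existence.}
By \eqref{eq:mink} we can choose $z=z(\rho)$ with
$P(U^z_\rho)\le P(\Omega_0)+o(1)$. We evolve these sets by \eqref{eq:flow}. By
Lemma~\ref{lem:EH} and \eqref{eq:bern}, a subsequence converges for $t>0$ to a
smooth graphical solution with $\lambda^*\in L^2$, and $\Sigma^*(t)$ has Hausdorff
distance at most $C\sqrt t$ from $\p\Omega_0$. Its perimeter is at most
$P(\Omega_0)$, and so converges to $P(\Omega_0)$ by lower semicontinuity.

\step{Step 2: Data of class $C^1$.}
Let $r$ be small and let $X_r$ be the mollification of $\nabla s_0$ at scale $r$.
Almost everywhere, $\nabla s_0$ is the value of $\nu_0$ at the nearest boundary
point. So in the region swept out by the approximating flows for $t\le r^2$ and
$\rho\le r$,
\[
r|\nabla X_r|+r^2|\nabla^2X_r|\lesssim\beta_r:=\beta(Cr).
\]
Moreover, $q:=|\nu-X_r|^2\lesssim\beta_r^2$ at $t=0$. Put
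$\gamma=|\lambda|/r+1/r^2$, so that $\int_0^{r^2}\gamma\le C$. As long as
$q\le1/16$,
\[
\LL q=2(\nu-X_r)\cdot(|A|^2\nu-\LL X_r)-2|\nabla(\nu-X_r)|^2
\le-|A|^2+C\gamma(q+\beta_r^2).
\]
Since $t|A|^2\le C$, we have $\LL(t|A|^2)\le C'|A|^2$ for some $C'\geq1$. Hence
$\Psi=t|A|^2+C'q$ satisfies $\LL\Psi\le C\gamma(\Psi+\beta_r^2)$. The maximum
principle gives $\Psi\lesssim\beta_r^2$, so the condition $q\le1/16$ persists up to
time $r^2$. In the limit,
\begin{equation}\label{eq:Xr}
\sqrt t\,|A^*|+|\nu^*-X_r|\lesssim\beta_r\qquad\text{for }t\le r^2 .
\end{equation}
Take $r=\sqrt t$. As $\beta(r)\gtrsim r$ on a closed surface, this bounds $r^*$ as
claimed. Finally, $|\Omega^*(t)\triangle\Omega_0|\lesssim r$ implies
\[
P(\Omega^*(t))\ge\int_{\Omega^*(t)}\nabla\cdot X_r\dd x
\ge\int_{\p\Omega_0}\nu_0\cdot X_r\dd\HH-C\beta_r\ge P(\Omega_0)-C\beta_r .
\qedhere
\]
\end{proof}

\section{Relative entropy inequality and uniqueness of varifold solutions}
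\label{sec:ws}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
In this proof $C_0$ denotes constants depending only on $d$. The number $M\ge d$
is fixed in Step~3 in terms of $C_0$. Dependence on $\eps$ is always shown by
writing $C_\eps$.

\step{Step 1: Preliminary estimates.}
In the tube $\mathcal U=\{|s|\le1/\kappa\}$ put $n=\nabla s$ and $v=-\p_ts$. Then
$v$ is the extension of $V^*$ that is constant along normals. In particular,
$n\cdot\nabla v=0$, and $\Delta v$ is the Laplacian of $v$ on the parallel
surfaces. Thus \eqref{eq:kappa} gives, in $\mathcal U$,
\begin{equation}\label{eq:tube}
|v|,|\lambda^*|\le d\kappa,\quad
|\nabla^2s|+\sqrt\sigma|\nabla v|+\sigma|\Delta v|\le C_0\kappa,\quad
|\lambda^*-\Delta s-v|\le C_0\kappa^2|s| .
\end{equation}
Outside $\mathcal U$ we still have $|\p_ts|\le d\kappa$ a.e. We write
$\zeta,\zeta'$ for $\zeta(\kappa s),\zeta'(\kappa s)$, and set $q=p\cdot n$ and
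$e=1-p\cdot\xi$. Then $e=1$ outside $\mathcal U$, and in $\mathcal U$
\begin{equation}\label{eq:e}
\kappa^2s^2\le1-\zeta\le e,\qquad \tfrac12|p-n|^2=1-q\le2e,\qquad
|\zeta'|\lesssim\sqrt e .
\end{equation}
We have $\int e\dd\mu_t\le\E$. Since $\|\nabla\cdot\xi\|_{L^1}\lesssim1$, also
$\int1\dd\mu_t\le C+\E$. By \eqref{eq:comp}, compactly supported Lipschitz fields
satisfy
\begin{equation}\label{eq:gauss}
\int p\cdot X\dd\mu_t=\int(\chi-\chi^*)\nabla\cdot X\dd x
\qquad\text{if }\int_{\Sigma^*(t)}X\cdot\nu^*\dd\HH=0 .
\end{equation}
We write $1=e+p\cdot\xi$ and apply this to $X=\vartheta^2\xi$. As
$|\nabla\vartheta|\le\eps/\sigma$, we get
\begin{equation}\label{eq:Q}
Q:=\int\vartheta^2\dd\mu_t\le\frac{2\eps}\sigma\F+C\kappa^2\G .
\end{equation}
For $r\le1/\kappa$, splitting at $|s|=r$ gives
$\|\chi-\chi^*\|_{L^1}\lesssim r+\sigma\F/(\eps r)+\F/\kappa$. We choose
$r=\sqrt\F/\kappa$ and recall that $\sigma\kappa^2$ is bounded. This gives
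\begin{equation}\label{eq:L1}
\kappa\|\chi-\chi^*\|_{L^1}\le C_\eps\sqrt\F\qquad\text{if }\F\le1 .
\end{equation}

\step{Step 2: The time derivative.}
By approximation, \eqref{eq:transp} holds for bounded Lipschitz test functions. In
particular $\int V\dd\mu_t=0$ for a.e.\ $t$, and $\G$ is locally absolutely
continuous on $(0,T)$. Put $\psi=\lambda^*-\nabla\cdot\xi+\vartheta$. Since
$\vartheta=0$ on $\Sigma^*$,
\[
\G'=\int\big(V\psi-\tfrac12V^2-\tfrac12|W|^2-p\cdot\p_t\xi\big)\dd\mu_t
+\int(\chi-\chi^*)\p_t\vartheta\dd x ,
\]
where $\p_t\xi=\zeta'(\kappa's-\kappa v)n-\zeta\nabla v$.

On $\mathcal S:=\{|\vartheta|=M\kappa\}$ we have
$\p_t\vartheta=\vartheta\kappa'/\kappa$ and $\nabla\vartheta=0$ a.e. Off
$\mathcal S$, the bound $1-\zeta\lesssim\kappa|s|$ gives
\[
\p_t\vartheta=-\frac\vartheta\sigma+\frac\eps\sigma\p_ts
=-\frac\vartheta\sigma-v\,\xi\cdot\nabla\vartheta+O(\kappa^2|\vartheta|).
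\]
We use \eqref{eq:kappa}, and \eqref{eq:gauss} with $X=\vartheta v\xi$. Since
$\nabla\cdot(v\xi)=O(\kappa^2)$, we find
\[
\int(\chi-\chi^*)\p_t\vartheta\dd x
\le-\frac{\F}{4\sigma}-\int\vartheta v\zeta q\dd\mu_t+C\kappa^2\F .
\]
Now let $X\in C^1_c$ satisfy $\int p\cdot X\dd\mu_t=0$. Then $\lambda$ may be
replaced by $\lambda^*$ in \eqref{eq:curv}, and
$-\frac12|W|^2\le\frac12|X|^2-W\cdot X$ gives
\[
-\frac12\int|W|^2\dd\mu_t\le J(X):=
\int\big(\tfrac12|X|^2+\dv_pX-\lambda^*p\cdot X\big)\dd\mu_t .
\]
Put $Z_0=\zeta\nabla v-\kappa's\zeta'n$. For every such $X$ we have shown
\begin{equation}\label{eq:master}
\G'\le\int\big(\tfrac12\psi^2-(\zeta\vartheta-\kappa\zeta')vq+p\cdot Z_0\big)\dd\mu_t
+J(X)-\frac\F{4\sigma}+C\kappa^2\F .
\end{equation}

\step{Step 3: The extended velocity.}
Fix a smooth $\Phi$ with $\Phi(z)=z$ on $[-2,2]$, $|\Phi|\le3$, $0\le\Phi'\le1$ and
$|\Phi''|\le1$. Define
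\[
b=M\kappa\,\Phi\Big(\frac{v-\eps s/\sigma}{M\kappa}\Big),\qquad
\alpha=\Phi'\Big(\frac{v-\eps s/\sigma}{M\kappa}\Big),\qquad B=b\,\xi .
\]
Then $|b-v|\le4|\vartheta|$, $\nabla b=\alpha(\nabla v-\eps n/\sigma)$, and
$\alpha=1$ off $\mathcal S$. The field $B$ need not be admissible in
\eqref{eq:master}; this is corrected in Step~4. The sum of the integrands of the
first term in \eqref{eq:master} and of $J(B)$ equals $I_1+I_2+p\cdot Z$, where
\begin{align*}
I_1&=\tfrac12\psi^2+\tfrac12\zeta^2b^2+b(\dv_p\xi-\lambda^*\zeta q)
-(\zeta\vartheta-\kappa\zeta')vq,\\
I_2&=\zeta\alpha\Big((1-q)\,p\cdot\nabla v-\frac\eps\sigma(1-q^2)\Big),\\
Z&=\zeta(1-\alpha)\nabla v-\kappa's\zeta'n .
\end{align*}

Outside $\mathcal U$, $I_1\lesssim\kappa^2=\kappa^2e$. In $\mathcal U$ put
$\tilde v=\lambda^*-\Delta s$ and $y=\vartheta-\kappa\zeta'$. By \eqref{eq:e} and
$\nabla^2s\,n=0$, we have $\psi=\tilde v+y+O(\kappa e)$ and
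$\dv_p\xi=\Delta s+O(\kappa e)$. Replacing the factors $\zeta$ and $q$ by $1$ in
$I_1$ costs $O(\kappa^2e)$. Since $\tilde v-v=O(\kappa\sqrt e)$, we obtain
\[
I_1=\tfrac12(\tilde v-b)^2+\tfrac12y^2+y(\tilde v-v)+O(\kappa^2e)
\lesssim\vartheta^2+\kappa^2e .
\]
Next, $|p\cdot\nabla v|\le\sqrt{1-q^2}\,|\nabla v|$, so Young's inequality gives
\[
I_2\le\frac\sigma{4\eps}|\nabla v|^2(1-q)^2\le C_\eps\kappa^2e .
\]
Finally, $Z$ vanishes on $\Sigma^*$, and
\[
\nabla\cdot Z=\zeta(1-\alpha)\Delta v-\zeta\Phi''\frac{|\nabla v|^2}{M\kappa}
-\kappa'(\zeta'+\kappa s\zeta''+s\zeta'\Delta s).
\]
The first two terms vanish off $\mathcal S$. By \eqref{eq:kappa} and
\eqref{eq:tube},
\[
|\nabla\cdot Z|\le\frac{C_0\kappa}\sigma\big(\mathbf 1_{\mathcal S}
+\min\{\kappa|s|,1\}\big)
\le\Big(\frac{2C_0}{M\sigma}+\frac{C_0\kappa^2}\eps\Big)|\vartheta| .
\]
In the same way, $|\nabla\cdot Z_0|\le2C_0\kappa/\sigma$. We fix
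$M=\max\{d,16C_0\}$. Then \eqref{eq:gauss} and \eqref{eq:master} give
\begin{equation}\label{eq:master2}
\G'\le J(X)-J(B)+CQ-\frac\F{8\sigma}+C_\eps\kappa^2\G .
\end{equation}

\step{Step 4: Correction by a dilation.}
Fix $Y\in C_c^\infty(\R^d;\R^d)$ with $Y(x)=x$ on a ball containing all the tubes.
By \eqref{eq:L1} there is $g_\eps\in(0,1)$ such that $\G\le g_\eps$ implies
$\int p\cdot Y\dd\mu_t=\int\chi\nabla\cdot Y\dd x\ge m$. At such times we take
\[
X=B-aY,\qquad a=\frac{\int p\cdot B\dd\mu_t}{\int p\cdot Y\dd\mu_t}.
\]
Then $J(X)-J(B)\le|a||R|+Ca^2$, where
$R=\int(B\cdot Y+\dv_pY-\lambda^*p\cdot Y)\dd\mu_t$.

Let $f=(v-\lambda^*)\,n\cdot x+d-1$. By \eqref{eq:e}, the integrand of $R$ is
$p\cdot f\xi+O(|\vartheta|+\kappa\sqrt e)$. Also
$p\cdot B=p\cdot v\xi+O(|\vartheta|)$. The fields $v\xi$ and $f\xi$ have divergence
$O(\kappa^2)$. Both are admissible in \eqref{eq:gauss}, because
$\int_{\Sigma^*}V^*=0$ and $\int_{\Sigma^*}(d-1-H^*\nu^*\cdot x)=0$. With
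\eqref{eq:L1} we conclude that
\[
|a|+|R|\le C\sqrt Q+C_\eps\kappa\sqrt\G .
\]
So \eqref{eq:master2} becomes $\G'\le C_1Q-\F/(8\sigma)+C_\eps\kappa^2\G$, with
$C_1\geq 1$ independent of $\eps$. We fix $\eps=1/(16C_1)$. By \eqref{eq:Q},
$\G'\le C_\eps\kappa^2\G$.

\step{Step 5: Conclusion.}
At times with $\G>g_\eps$ we take $X=0$ in \eqref{eq:master}. The first two terms
of the integrand are $O(\kappa^2)$. The field $Z_0$ is tangent to $\Sigma^*$, and
$|\mathcal U\setminus\mathcal S|\le C_\eps\kappa\sigma$. Hence \eqref{eq:gauss}
gives $\int p\cdot Z_0\dd\mu_t\le\F/(8\sigma)+C_\eps\kappa^2$. Thus
$\G'\le C_\eps\kappa^2(1+\G)$, which is at most $C_\eps\kappa^2\G$ with a larger
constant. Gronwall's inequality yields \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
By \eqref{eq:C1}, $k(t):=\sup_{[t,T]}1/r^*$ is $o((t|\log t|)^{-1/2})$. Let
$\sigma=t$ and
\[
\kappa(t):=C\int_0^T\frac{k(u)}{(t/u)^{1/4}+t/u}\,\frac{\mathrm du}u
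\le\frac Ct\int_0^tk\dd u+\frac C{t^{1/4}}\int_t^T\frac{k(u)}{u^{3/4}}\dd u .
\]
Then $\kappa=o((t|\log t|)^{-1/2})$, $-1\le t\kappa'/\kappa\le-1/4$, and
$\kappa(t)\ge cC\,k(t/2)$. By \eqref{eq:bern}, $\kappa$ is a curvature bound if $C$
is large. Since $\int\chi^*\nabla\cdot\xi\dd x=P(\Omega^*)$, estimates
\eqref{eq:C1} and \eqref{eq:holder} give
\[
\G(t_0)\le P(\Omega_0)-P(\Omega^*(t_0))
+C\kappa(t_0)\|(\chi-\chi^*)(\cdot,t_0)\|_{L^1}\lesssim|\log t_0|^{-1/2}.
\]
On the other hand, $\exp(C\int_{t_0}^T\kappa^2)=|\log t_0|^{o(1)}$. Letting
$t_0\downarrow0$ in \eqref{eq:stab} gives $\G\equiv0$. Hence $\chi=\chi^*$, and
$\mu_t$ is concentrated on $\{e=0\}=\{x\in\Sigma^*(t),\,p=\nu^*\}$. Now
\eqref{eq:comp} identifies $\mu_t$.
\end{proof}

\section{Non-uniqueness at the threshold}\label{sec:ce}

We add to the classical solution a family of horizontal discs spanned inside small
bumps of the surface. As the bumps spread, they do work against the tension of the
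discs. In \eqref{eq:EDI} this work pays for additional mass.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
\step{Step 1: The initial set.}
In this proof $n=d-1$. Fix $0\le u_0\in C_c^\infty(B_1)$, $B_1\subset\R^n$, with
$u_0\not\equiv0$. For a constant $a$ to be chosen, and $j\ge j_0$ with $j_0$ large,
put
\[
\ell_j=2^{-j},\qquad\eps_j=\frac a{\sqrt j},\qquad
Z_j=j\ell_j\mathbb Z^n\cap B_{1/(8j^2)}(\mathbf e_1/j),
\]
\[
f_0(x')=\sum_{j\ge j_0}\sum_{z\in Z_j}\eps_j\ell_j\,u_0\Big(\frac{x'-z}{\ell_j}\Big).
\]
Then $\#Z_j\,\ell_j^n\ge cj^{-3n}$. For $z\in Z_j$, the ball $B_{(j-1)\ell_j}(z)$
meets the support of no other summand. So the modulus of continuity of
$\nabla f_0$ is at most
\[
C\sup_j\eps_j\min\{1,r/\ell_j\}=O(|\log r|^{-1/2}).
\]
Take a smooth bounded set that equals $\{x_d<0\}$ in $\{|x|<3\}$, and replace it
there by $\{x_d<f_0(x')\}$. This is $\Omega_0$.

\step{Step 2: Each bump follows the heat equation.}
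In Section~\ref{sec:ex} we may take $X=\mathbf e_d$ on $\{|x|<2\}$. For small $t$
the solution is then the graph of a function $f(\cdot,t)$ over $B_1$, with bounded
slope, and
\[
\p_tf=\Delta f-\frac{\nabla f\cdot\nabla^2f\,\nabla f}{1+|\nabla f|^2}
+\lambda^*\sqrt{1+|\nabla f|^2}.
\]
By \eqref{eq:C1} and \eqref{eq:bern},
$|\p_tf|+|\nabla^2f|+\sqrt t|\nabla^3f|\lesssim(t|\log t|)^{-1/2}$. The identity
$\int H^*=\int H^*(1-\nu^*\cdot X_r)+\int\dv_{\nu^*}X_r$ and \eqref{eq:Xr}, with $r$
fixed but arbitrarily small, show that $\lambda^*=o((t|\log t|)^{-1/2})$.

For $z\in Z_j$ consider
\[
u_{j,z}(y,\tau)=\frac{f(z+\ell_jy,\ell_j^2\tau)}{\eps_j\ell_j},
\qquad |y|<j-1,\quad 0\le\tau\le1.
\]
These functions satisfy $|u_{j,z}-u_0|\lesssim\sqrt\tau$ and
$|\p_\tau u_{j,z}|+|\nabla^2u_{j,z}|+\sqrt\tau|\nabla^3u_{j,z}|\lesssim\tau^{-1/2}$.
For $\tau>0$ their gradients are bounded by interpolation, so
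$\nabla f=\eps_j\nabla u_{j,z}\to0$. Also $\ell_j\lambda^*/\eps_j\to0$. Every limit
is therefore the bounded solution $u$ of the heat equation with datum $u_0$. Hence
$u_{j,z}$, $\nabla u_{j,z}$, $\nabla^2u_{j,z}$ and, by the equation,
$\p_\tau u_{j,z}$ converge locally uniformly on $\R^n\times[\frac14,1]$. The
convergence is uniform in $z$.

\step{Step 3: The discs.}
Let $\tau\in[\frac14,1]$. Differentiating the heat kernel shows that there is $R_0$
with $\p_\tau u>0$ and $y\cdot\nabla u<0$ for $|y|\ge R_0$. Choose $h>0$ with
$u\ge3h$ for $|y|\le R_0$, and then $R_1$ with $u\le h/2$ for $|y|\ge R_1$. For
large $j$ and $t\in(\ell_j^2/4,\ell_j^2]$ define
\[
G_t=\bigcup_{z\in Z_j}\big\{|x'-z|<R_1\ell_j,\
h\eps_j\ell_j<x_d<\min\{2h\eps_j\ell_j,f(x',t)\}\big\}.
\]
By Step~2, $\p G_t$ consists of horizontal faces and a piece $\Sigma_t$ of
$\Sigma^*(t)$. Moreover,
\begin{equation}\label{eq:discs}
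c\le\frac{|G_t|}{\#Z_j\,\eps_j\ell_j^{n+1}}\le C,\quad
\HH(\Sigma_t)\ge c\,\#Z_j\,\ell_j^n,\quad
V^*\ge c\frac{\eps_j}{\ell_j}\ \text{ and }\ |\nu'|\ge c\eps_j\ \text{ on }\Sigma_t .
\end{equation}
Here $\nu'$ is the horizontal part of $\nu^*$. The constants $c,C$ depend only on
$u$; in particular they do not depend on $a$.

Let $\mathfrak m(t)=|\log t|^{-(3n+2)}$ and $\theta(t)=\mathfrak m(t)/|G_t|$. For
$t\le t_1$ put $\chi=\chi^*$, $\lambda=\lambda^*$ and
\[
\mu_t=|\nabla\chi^*|\otimes\delta_{\nu^*}
+\theta\,\mathbf 1_{G_t}\mathrm dx\otimes
\tfrac12(\delta_{\mathbf e_d}+\delta_{-\mathbf e_d}).
\]
On $\Sigma^*(t)$ let $V=V^*$ and $W=V^*\nu^*-\theta\mathbf 1_{\Sigma_t}\nu'$, and
let both vanish elsewhere. Then \eqref{eq:comp} and \eqref{eq:transp} are clear.
Equation \eqref{eq:curv} holds because
$\int_{G_t}\dv_{\mathbf e_d}X\dd x=\int_{\Sigma_t}X\cdot\nu'\dd\HH$.

\step{Step 4: The energy inequality.}
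The energy identity of the classical solution gives
\[
S(t)=P(\Omega^*(t))+\int_0^t\gamma\dd t',\qquad
\gamma(t):=\int_{\Sigma_t}\big(\theta V^*-\tfrac12\theta^2\big)|\nu'|^2\dd\HH .
\]
By \eqref{eq:discs}, $\theta\le Cj^{-2}/(\eps_j\ell_j)=C\eps_j/(a^2j\ell_j)$. Thus
$\theta\le V^*$ on $\Sigma_t$ if $t_1$ is small. Using \eqref{eq:discs} again,
\[
\gamma\ge c\,\mathfrak m\frac{\eps_j^2}{\ell_j^2}
\ge c'a^2\frac{\mathfrak m}{t|\log t|}=\frac{c'a^2}{3n+2}\,\mathfrak m' .
\]
We fix $a$ with $c'a^2\ge3n+2$. Then $S(t)\ge P(\Omega^*(t))+\mathfrak m(t)$, which
is \eqref{eq:EDI} for $t\le t_1$.

For $t>t_1$ we discard the discs and use the translated sets
$\Omega^*(t)+\eta(t-t_1)\mathbf e_1$, with multiplicity one. We take
$V=V^*+\eta\,\nu^*\cdot\mathbf e_1$, $W=V^*\nu^*$ and $\lambda=\lambda^*$. The
translation changes the dissipation by $O(\eta)$. For small $\eta>0$ this is less
than $\mathfrak m(t_1)$, so \eqref{eq:EDI} continues to hold.
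\end{proof}

\section{Uniqueness of viscosity solutions and flat flows}\label{sec:visc}

Let $(\Omega^*_\pm,\Lambda^*)$ be as in Theorem~\ref{thm:visc}. We may assume that
for small times it is the solution constructed in Section~\ref{sec:ex}, since the
theorem for that solution shows that every viscosity solution begins in this way.
By Definition~\ref{def:tame}, $|\Sigma^*(t)|=0$ for all $t$, so
$t\mapsto\Omega^*_-(t)$ is continuous in $L^1$. For $t>0$, $\Sigma^*$ is locally a
graph in space-time. So there $\Omega_+^*$ is the closure of $\Omega^*_-$, and
$\Omega^*_-$ is the interior of $\Omega^*_+$.

\begin{lemma}\label{lem:bar}
Let $t_0\in[0,T)$ and $P_0=P(\Omega_-^*(t_0))$. There is $t_1>t_0$ with the
following property. For every small $\rho>0$ there are a smooth $\Gamma$ on
$[t_0,t_1]$ with $|\Gamma-\Lambda^*|\le\rho^2$, a bounded $\Gamma$-supersolution
$U$ and a bounded $\Gamma$-subsolution $K$, such that:
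\begin{enumerate}[(i)]
\item At time $t_0$, $U\supset\{D^*_+\le\rho+3\rho^2\}$ and
$K\subset\{D^*_->\rho+3\rho^2\}$.
\item $|U(t)\setminus K(t)|\le\frac52\rho P_0$ for $t\in[t_0,t_1)$.
\item For these times, $\bigcap_\rho U\subset\Omega_+^*$ and
$\bigcup_\rho K\supset\Omega^*_-$.
\end{enumerate}
\end{lemma}

Before proving the lemma we record what (i) implies. Let $(\Omega_\pm,\Lambda)$ be
a viscosity solution that agrees with $(\Omega^*_\pm,\Lambda^*)$ at time $t_0$, and
put $\delta=\Lambda-\Lambda^*$. We apply Definition~\ref{def:visc}(ii) to
$\Gamma\pm(\rho+2\rho^2)$ and use the comparison principle. This gives
\begin{equation}\label{eq:sandwich}
\{D_+\le\rho-\delta\}\subset U\quad\text{and}\quad K\subset\{D_->\rho+\delta\}
\qquad\text{as long as }|\delta|\le\rho .
\end{equation}
In particular, this holds for $\Omega^*_\pm$ itself, with $\delta=0$.

\begin{proof}[Proof of Lemma~\ref{lem:bar}]
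\step{Step 1: The case $t_0=0$.}
Choose a smooth $g$ with $\|g-\lambda^*\|_{L^2}\le\rho^2$ on a fixed short time
interval, and put $\Gamma=\int_0^tg$. Let $U^z(t)$, $|z|\le\rho'$, be the flows of
Lemma~\ref{lem:EH} with forcing $g$. Then $U=U^{\rho'}$ and
$K=\overline{U^{-\rho'}}$ satisfy (i).

Let $u$ be the normal velocity of $\p U^z(t)$ with respect to $z$. It solves
$\LL u=|A|^2u$, and initially $u=1/|\nabla s_\rho|\in[1,C]$. So $u>0$. By
\eqref{eq:w}, the logarithm of $\max(u/w)$ grows at most at the rate
$C(1+|g|+t^{-1/2})$. Hence $u\le C$. Every point of $U(t)\setminus K(t)$ is
therefore within $C\rho$ of both $\p U(t)$ and $\p K(t)$. By \eqref{eq:sandwich},
$K\subset\Omega^*_-\subset\Omega^*_+\subset U$, and (iii) follows.

For (ii), note that $\p_z|U^z(t)|=\int_{\p U^z(t)}u$, and that
\begin{equation}\label{eq:intu}
\ddt\int u=\int(|A|^2+VH)u\le C\int(|A|^2+g^2).
\end{equation}
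Below, $o(1)$ refers to $(\rho,t)\to(0,0)$ and is uniform in $z$. We have
$\int_0^tg^2=o(1)$ and $|U^z(t)\triangle\Omega_0|=o(1)$, and the perimeters are
bounded. By \eqref{eq:w},
\[
\ddt\int w\ge c_0\int|A|^2-C\int(1+g^2+H^2).
\]
Moreover, $\ddt P(U^z)=\int VH\le-\frac12\int H^2+Cg^2$. Now
$\int w=\int_{U^z(t)}\nabla\cdot X\dd x$ changes by $o(1)$, and
$P(U^z(t))\ge P_0-o(1)$ by lower semicontinuity. Therefore
\[
\int_0^t\!\!\int_{\p U^z}|A|^2\le C\big(P(U^z_\rho)-P_0\big)+o(1).
\]
By \eqref{eq:mink}, the integral of the right-hand side in $z$ is at most
$\rho\,o(1)$. We integrate \eqref{eq:intu} in $t$ and $z$ and use \eqref{eq:mink}
once more. This gives $|U(t)\setminus K(t)|\le2\rho(P_0+o(1))$, and hence (ii).

\step{Step 2: The case $t_0>0$.}
Fix $\eta\le\frac14$ with $3\eta P_0+4\eta\le P_0/4$. Take
$I,N,\ell,L,\iota,\theta$ from Definition~\ref{def:tame}. Choose open sets
$N_1\Subset N_2\Subset N$ such that $N_1$ contains the compact set in
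Definition~\ref{def:tame}(i). Let $\Gamma$ be a mollification of $\Lambda^*$ with
$|\Gamma-\Lambda^*|\le\rho^2$. Then $\Gamma'$ is bounded uniformly in $\rho$. We
construct $U$ with $|U(t)\setminus\Omega_-^*(t)|\le\frac54\rho P_0$. The same
construction for the complements gives $K$.

\emph{Near the singular set} we translate in time by $\tau=4\ell\rho$. For either
value of $\iota$, the function $\Lambda^*(t+\iota\tau)-\Gamma(t)$ has oscillation at
most $L\tau+2\rho^2$. Adding a constant, we get a function $r_\iota(t)$ with values
in $(0,2L\tau]\subset(0,2\rho]$. By Definition~\ref{def:visc}(ii),
\[
U_2:=\{(x,t):x\in N,\ D_-^*(x,t+\iota\tau)>r_\iota(t)\}
\]
is a $\Gamma$-supersolution over $N$. Since $|\nabla\theta|\le\ell$, near
$\overline{N_2}$ we have
\begin{equation}\label{eq:U2}
\{D_+^*(\cdot,t)<2\rho\}\subset U_2(t)\subset\Omega_-^*(t+\iota\tau).
\end{equation}
Near $\p N_1$ the flow is regular and has bounded speed. So there
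$U_2\subset\{s<C_2\rho\}$, with $C_2$ independent of $\rho$.

\emph{Away from the singular set} we move in the normal direction. Let
$\phi_0\ge1+\eta$ be smooth, equal to $1+\eta$ outside a compact subset of $N_2$,
and at least $C_2+1$ near $\overline{N_1}$. Put
\[
F=s+\Lambda^*-\Gamma-\rho\big(\phi_0+C_3(t-t_0)\big),\qquad U_1=\{F<0\},
\]
and let $C_3(t_1-t_0)\le\eta$. Over a neighborhood of $\R^d\setminus N_1$, the set
$\{F=0\}$ lies within $O(\rho)$ of a compact set of regular points. On it,
\[
\p_tF+\Gamma'|\nabla F|-|\nabla F|\,\nabla\cdot\frac{\nabla F}{|\nabla F|}
\le(C-C_3)\rho ,
\]
with $C$ independent of $C_3$. We fix $C_3>C$. Then $U_1$ is a
$\Gamma$-supersolution over this neighborhood.

By construction, $U_2\subset U_1$ near $\p N_1$. By \eqref{eq:U2},
$U_1\subset U_2$ near $\p N_2$. Let $U$ be $U_2$ over $N_1$, $U_1\cap U_2$ over
$N_2\setminus N_1$, and $U_1$ elsewhere. Locally, $U$ is one of the two
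supersolutions or their intersection, so it is a $\Gamma$-supersolution.
Properties (i) and (iii) follow from the definition of $F$, from \eqref{eq:U2} and
from the closedness of $\Omega_+^*$. By \eqref{eq:U2} and
Definition~\ref{def:tame}(iii),
\[
|U(t)\setminus\Omega_-^*(t)|
\le L\tau+(1+2\eta)\rho\,\HH(\Sigma^*(t)\setminus N_1)+o(\rho).
\]
Regular points belong to the reduced boundary, so
$\limsup_{t\to t_0}\HH(\Sigma^*(t)\setminus N_1)\le P_0$. For $t_1$ close to $t_0$
and small $\rho$, the right-hand side is thus at most
$4\eta\rho+(1+3\eta)\rho P_0\le\frac54\rho P_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:visc}]
Let $(\Omega_\pm,\Lambda)$ be another viscosity solution. Let $t_0$ be the supremum
of the times up to which the two triples coincide, and suppose that $t_0<T$.

The triples coincide at $t_0$. Indeed, if $t_0>0$, comparison with shrinking balls,
for constant $\Gamma$, shows that $x\in\Omega_+(t_0)$ implies $D_+(x,t)\to0$ as
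$t\uparrow t_0$. The converse holds by closedness. So $\Omega_+(t_0)$ is determined
by the earlier times, and the same is true of $\Omega_-(t_0)$. We may thus use
Lemma~\ref{lem:bar} and \eqref{eq:sandwich}.

Suppose first that $\delta=\Lambda-\Lambda^*$ vanishes on an interval to the right
of $t_0$. Then \eqref{eq:sandwich} and (iii) give
$\Omega^*_-\subset\Omega_-\subset\Omega_+\subset\Omega^*_+$ for a short time. Hence
$\Omega_\pm=\Omega^*_\pm$ there, contrary to the choice of $t_0$.

Otherwise, for small $\rho$ there is a first time $t_\rho>t_0$ with
$|\delta(t_\rho)|=\rho$, and $t_\rho\downarrow t_0$ as $\rho\downarrow0$. From now
on all sets are taken at time $t_\rho$. Put
\[
U_{(r)}=\{\dist(\cdot,\R^d\setminus U)>r\},\qquad K_{(r)}=\{\dist(\cdot,K)\le r\}.
\]
We apply \eqref{eq:sandwich} to both solutions. If $\delta(t_\rho)=\rho$, it gives
$\Omega_+^*\subset U_{(\rho)}$ and $K_{(2\rho)}\subset\Omega_-$. If
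$\delta(t_\rho)=-\rho$, it gives $\Omega_+\subset U_{(2\rho)}$ and
$K_{(\rho)}\subset\Omega^*_-$. In either case the volume constraint yields
$|K_{(r_2)}|\le m\le|U_{(r_1)}|$, with $r_1+r_2=3\rho$. By the coarea formula,
\[
|U\setminus K|\ge|U\setminus U_{(r_1)}|+|K_{(r_2)}\setminus K|
=\int_0^{r_1}P(U_{(r)})\dd r+\int_0^{r_2}P(K_{(r)})\dd r .
\]
All sets in the last two integrals lie between $K$ and $U$, and so does
$\Omega_-^*(t_\rho)$. By (ii), they converge to $\Omega_-^*(t_0)$ in $L^1$,
uniformly in $r$. Lower semicontinuity of the perimeter now gives
$|U\setminus K|\ge3\rho(P_0-o(1))$. Since $P_0>0$, this contradicts (ii).
\end{proof}

\begin{rem}
The solutions constructed in \cite{KK} are continuous in the Hausdorff distance and
star-shaped with respect to a fixed ball. With $X=x/|x|$ on an annulus, the proof
of Lemma~\ref{lem:EH} gives a locally uniform existence time for the classical flow
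from each of their time slices. By Theorem~\ref{thm:visc}, these solutions are
therefore smooth for all $t>0$, and unique.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
A flat flow is an $L^1$-limit of $E_{\lfloor t/h\rfloor}$ along a sequence
$h\downarrow0$. Here the iteration starts from $\Omega_0$, and $E_k$ minimizes
\[
P(E)+\frac1h\int_Es_{k-1}\dd x+\frac1{\sqrt h}\big||E|-m\big|,
\]
where $s_k$ is the signed distance function of $E_k$. We use the following facts
from \cite{MSS}; see also \cite[Section~4]{JN2}. They do not require convergence of
the energies.
\begin{itemize}
\item $E_k$ is an almost minimizer of the perimeter. So $\p E_k$ is $C^2$ near every
point where a ball touches it, and there $H=\lambda_k-s_{k-1}/h$ for a constant
$\lambda_k$.
\item $|s_{k-1}|\le C\sqrt h$ on $E_k\triangle E_{k-1}$.
\item For $kh\le T$, the sets are uniformly bounded, $|E_k|\to m$, and
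$\sum h\lambda_k^2\le C$.
\end{itemize}
Along a subsequence, $\sum_{kh\le t}h\lambda_k$ converges uniformly to a continuous
function $\Lambda(t)$. Let $\Omega_+$ be the set of limit points of $(x,kh)$ with
$x\in E_k$. Define the complement of $\Omega_-$ in the same way, with
$x\notin E_k$. Up to null sets, the flat flow lies between $\Omega_-(t)$ and
$\Omega_+(t)$. It therefore suffices to show that $(\Omega_\pm,\Lambda)$ is a
viscosity solution. We do this for $\Omega_+$ by the method of \cite{BS}; the
argument for $\Omega_-$ is symmetric.

Suppose that $s_k(y)$ and $s_{k-1}(y)$ are positive, and let $x\in\p E_k$ be nearest
to $y$. Then $s_{k-1}(y)\le s_{k-1}(x)+s_k(y)$, that is,
\begin{equation}\label{eq:disc}
s_k(y)-s_{k-1}(y)+h\lambda_k\ge hH_{E_k}(x).
\end{equation}
We have $H_{E_k}(x)\ge-(d-1)/s_k(y)$, and a positive distance decreases by at most
$C\sqrt h$ in one step. So for small $h$, a distance $r>0$ stays above $r/2$ for a
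time $cr^2$. This shows that $\Omega_+(0)=\overline{\Omega_0}$. It also shows that
$D_+(x,t')\to0$ as $t'\uparrow t$ whenever $x\in\Omega_+(t)$ and $t>0$.

If a smooth $\varphi$ touches $s_k$ from below at $y$, then
$\nabla\varphi(y)=\nu(x)$. Moreover, the restriction of $\varphi(\cdot+y-x)$ to
$\p E_k$ has a local maximum at $x$. Hence
$H_{E_k}(x)\ge\dv_{\nu(x)}\nabla\varphi(y)$. Now $D_+$ is the lower half-relaxed
limit of $(s_k)_+$. Passing to the limit in \eqref{eq:disc} at discrete minimum
points, we see that $u=D_++\Lambda-\Gamma$ satisfies
\[
\p_tu\ge|\nabla u|\Big(\nabla\cdot\frac{\nabla u}{|\nabla u|}-\Gamma'\Big)
\qquad\text{in }\{D_+>0\}
\]
in the viscosity sense. By invariance under relabeling \cite{Gi}, so does
$\mathbf 1_{\{u>0\}}$. Let $\Gamma>\Lambda$ and $D_+(x,t)=0$. By the previous
paragraph, $\mathbf 1_{\{u>0\}}$ vanishes in a backward neighborhood of $(x,t)$, so
the inequality holds there as well. Thus $\{u\le0\}$ is a $\Gamma$-subsolution, as
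required.
\end{proof}

\end{document}
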